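\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{cond}[thmintro]{Conditions}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\db}{\bar\partial}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}

\begin{document}

\title[Flatness and Hochschild base change on orbit spaces]{Flatness and Hochschild base change for smooth functions on orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E40, 13D07; Secondary 46E25, 57S20}

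\begin{abstract}
Let a Lie group $G$ act properly on a smooth manifold $V$, and let $R \to C^\infty(V)^G$ be any homomorphism from a finitely generated commutative $\C$-algebra. We prove that it is flat as soon as it is flat on all formal completions. We then show that Hochschild homology commutes with base change along it if and only if it is an isomorphism on all formal completions.

This extends theorems of Kazhdan and Solleveld, which concern finite groups, real analytic submanifolds of affine varieties and finite type algebras. We also determine the extra terms that appear for submanifolds with complex tangent directions, and we show that the comparison fails for Hochschild cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be a smooth manifold with a smooth proper action of a Lie group $G$. Let $S = C^\infty(V)^G$ be the Fr\'echet algebra of invariant complex valued smooth functions. We fix a finitely generated commutative $\C$-algebra $R$ and a homomorphism
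\[
\rho : R \to S .
\]
We want to know when $S \otimes_R -$ is exact, and when it commutes with Hochschild homology. In the main example $G$ is compact, $V$ is a $G$-stable submanifold of a complex affine $G$-variety $\tilde V$, and $\rho$ is the restriction map on $R = \mc O(\tilde V)^G$.

An orbit $y \in V/G$ determines maximal ideals $\mf m_y \subset S$ and $\mf m_x = \rho^{-1}(\mf m_y) \subset R$. Let $\hat\rho_y : \hat R_x \to \hat S_y$ be the induced map between the adic completions. Both are Noetherian local rings. Our answers use the following two conditions.

\begin{cond}\label{cond}\leavevmode
\begin{itemize}
\item[(F)] For every $y \in V/G$, the map $\hat\rho_y$ is flat.
\item[(E)] For every $y \in V/G$, the map $\hat\rho_y$ is an isomorphism.
\end{itemize}
\end{cond}

Kazhdan and Solleveld \cite{KaSo} treated the main example with $G$ finite and $V$ real analytic and Zariski-dense in $\tilde V$. They proved that $S$ is flat over $R$ \cite[Theorem B]{KaSo} under either of these assumptions, for which we keep their labels:
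\begin{itemize}
\item[(iii)] $T_v V \otimes_\R \C \to T_v \tilde V$ is bijective for all $v \in V$,
\item[(iii')] these maps are surjective and $G$ acts freely on $V$.
\end{itemize}
For finite groups (iii) implies (E) and (iii') implies (F), whether or not $V$ is analytic. This is part of Lemma \ref{lem:geom}, which also deals with compact groups.

\begin{thmintro}\label{thm:B}
\textup{(see Theorem \ref{thm:flat})}\\
If \textup{(F)} holds, then $S$ is flat over $R$. The converse is true if $\rho(R)$ consists of real analytic functions. It is also true in the main example with $G$ finite, for every smooth submanifold $V$.
\end{thmintro}

The prototype is Malgrange's theorem that smooth germs are flat over analytic germs \cite{Mal}; see \cite{And} for a recent proof in the holomorphic case. Tougeron and Merrien \cite{ToMe} studied pullbacks of analytic modules along generic smooth maps. Our $\rho$ need be neither analytic nor generic, so an ideal of $R$ may generate a non-closed ideal of $S$. The proof in \cite{KaSo} depends on such ideals being closed. Some finiteness assumption on $R$ is needed: by \cite{Zen} the formally flat map $C^\infty(\R^3) \to C^\infty(\R^4)$ induced by a projection is not flat.

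Let $A$ be a unital $R$-algebra, so that $R$ maps to the centre of $A$. We call an $A$-bimodule $M$ central if its left and right $R$-actions agree. Then $M_S = S \otimes_R M$ is a bimodule over $A_S = S \otimes_R A$. Hochschild homology is taken over $\C$, and for $A_S$ it is formed with completed tensor products. Our main result is:

\begin{thmintro}\label{thm:C}
\textup{(see Theorem \ref{thm:main})}\\
The following are equivalent.
\enuma{
\item Condition \textup{(E)} holds.
\item For every unital $R$-algebra $A$, every central $A$-bimodule $M$ and every $n$, the natural map
\[
S \otimes_R H_n(A,M) \longrightarrow H_n(A_S,M_S)
\]
is an isomorphism.
\item The map $S \otimes_R HH_n(R) \to HH_n(S)$ is an isomorphism for $n = 1,2$.
}
\end{thmintro}

The complex defining $H_n(A_S,M_S)$ is given in \eqref{eq:complex}. It is the usual continuous Hochschild complex whenever $A$ and $M$ are finitely generated $R$-modules and $A_S$ and $M_S$ are Hausdorff. In the analytic case Hausdorffness is automatic. In general it follows from (F) if $R$ is a domain and $A$ and $M$ are torsion-free.

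Statement (b) is \cite[Theorem C]{KaSo} when $G$ is finite, $V \subset \tilde V$ is real analytic, Zariski-dense and satisfies (iii), and $A$ and $M$ are finitely generated over $R$. Theorem \ref{thm:C} replaces these hypotheses by one condition, which is also necessary. Its algebraic predecessors are \'etale descent \cite{WeGe} and the comparison with formal completions \cite[Theorem 3]{KNS}. From \'etale descent we borrow the idea of splitting off the diagonal with an idempotent.

Under (iii') the comparison map is in general not bijective, and \cite{KaSo} gives no formula for the Hochschild homology. We show that the missing part consists of differential forms along the complex tangent directions.

\begin{thmintro}\label{thm:D}
\textup{(a special case of Theorem \ref{thm:forms})}\\
Let $G$ be finite and let $V \subset \tilde V$ be a smooth $G$-stable submanifold satisfying \textup{(iii')}. Let $\mc N$ be the kernel of $TV \otimes_\R \C \to T\tilde V|_V$. For all $A$ and $M$ as above,
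\[
H_n(A_S,M_S) \cong \bigoplus\nolimits_{p+q=n} C^\infty(V,\Lambda^p \mc N^*)^G \otimes_R H_q(A,M).
\]
\end{thmintro}

In Section \ref{sec:ex} we apply these results to representations of compact Lie groups and to surfaces in $\C^2$. There we also disprove two further extensions. Theorem \ref{thm:B} fails if $V/G$ is replaced by an arbitrary closed subset of $\R^3$, and the analogue of Theorem \ref{thm:C} for cohomology fails already for $\R^3 \subset \C^3$.

\numberwithin{equation}{section}

\section{Flatness of invariant smooth functions}

Manifolds and Lie groups are second countable, and algebras are unital. Complexes live in degrees $\geq 0$, and they are called acyclic if their homology vanishes in degrees $>0$. A sequence in a ring is called regular if each term is a non-zero-divisor modulo the preceding terms.

We write $\mc F_z$ for the ring of formal power series at a point $z$ of a manifold, and $T_z f \in \mc F_z$ for the Taylor series of $f$. For a closed set $Z$ we put
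\[
I_Z^\infty = \{ f : T_z f = 0 \text{ for all } z \in Z\}.
\]
For $Z \subset \R^N$ closed, $\mc E(Z) = C^\infty(\R^N)/I_Z^\infty$ is the algebra of Whitney functions on $Z$. We use the following classical theorems.
\begin{itemize}
\item (Whitney \cite[V.1.6]{Tou}) A function $f$ lies in the closure of an ideal $J$ if and only if $T_z f \in T_z J$ for all $z$.
\item (Malgrange \cite[VI.1.8]{Tou}) On a real analytic manifold $V$, a submodule of $C^\infty(V)^r$ generated by finitely many real analytic functions is closed.
\item (Tougeron \cite[\S V.2]{Tou}) For a closed ideal $J$ and a closed set $Z$,
\begin{equation}\label{eq:tou}
J \cap I_Z^\infty = J \, I_Z^\infty .
\end{equation}
\item (\L ojasiewicz, see \cite[\S I.5]{Mal}) Closed semialgebraic sets $Z,Z' \subset \R^N$ are regularly separated, and therefore
\begin{equation}\label{eq:loj}
I^\infty_{Z \cap Z'} = I^\infty_Z + I^\infty_{Z'} .
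\end{equation}
\item (Grothendieck) A short exact sequence of Fr\'echet spaces stays exact after applying $\hot E$ for a Fr\'echet space $E$, provided that $E$ or the spaces in the sequence are nuclear.
\end{itemize}

We first describe $V/G$ locally in terms of Whitney functions. Division statements like the next lemma are well known, compare \cite{BiMi}. We include a short proof.

\begin{lem}\label{lem:div}
Let $Z \subset \R^N$ be closed and semialgebraic and let $I \subset \C[x_1,\ldots,x_N]$ be an ideal. If $f \in C^\infty(\R^N)$ and $T_z f \in I\mc F_z$ for all $z \in Z$, then $f \in I C^\infty(\R^N) + I_Z^\infty$.
\end{lem}
\begin{proof}
Let $p_1,\ldots,p_m$ generate $I$. First let $Z$ be the zero set of a real polynomial $h$. The function $t - ih(x)$ on $\R^N \times \R$ vanishes only on $Z \times \{0\}$. By the theorems of Whitney and Malgrange,
\[
f(x) = \sum\nolimits_j a_j(x,t) p_j(x) + a_0(x,t)(t - ih(x))
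\]
with smooth $a_j$. Borel's theorem provides smooth $a'_j$ with $\partial_t^k a'_j(x,0) = i^k \partial_t^k a_j(x,0)$ for all $k$. For $z \in Z$ we substitute $t = ih(x)$ in the Taylor series at $(z,0)$ of the above identity. This shows that $f - \sum_{j \geq 1} a'_j(x,h(x)) p_j$ lies in $I_Z^\infty$.

In general we use induction on $\dim Z$, starting with the empty set. Let $X \subset \R^N$ be the Zariski closure of $Z$ and let $Z'$ be the Euclidean closure of $X \setminus Z$. The set $Z \cap Z' = Z' \setminus (X \setminus Z)$ has dimension less than $\dim X = \dim Z$. After subtracting an element of $IC^\infty(\R^N)$ we may thus assume that $f \in I^\infty_{Z \cap Z'}$. By \eqref{eq:loj}, $f = f_1 + f_2$ with $f_1 \in I_Z^\infty$ and $f_2 \in I_{Z'}^\infty$. Now $T_z f_2 \in I \mc F_z$ for all $z \in X$, so the first case applies to $f_2$ and $X$.
\end{proof}

Let $W$ be a finite dimensional real representation of a compact Lie group $K$. Choose real homogeneous generators $\sigma_1,\ldots,\sigma_N$ of $\C[W]^K$, of positive degrees, and let $I \subset \C[x_1,\ldots,x_N]$ be the ideal of relations among them. The map $\sigma : W \to \R^N$ identifies $W/K$ with a closed semialgebraic set $Z$. Schwarz's theorem \cite{Sch1} says that $\sigma^* : C^\infty(\R^N) \to C^\infty(W)^K$ is surjective.

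\begin{prop}\label{prop:model}
The map $\sigma^*$ induces an isomorphism $\mc E(Z)/I\mc E(Z) \cong C^\infty(W)^K$. The inclusion $\C[W]^K \to C^\infty(W)^K$ satisfies \textup{(E)}.
\end{prop}
\begin{proof}
Let $z = \sigma(w)$ and let $\mf p$ be the kernel of $\sigma^* : \mc F_z \to \mc F_w$. This is a prime ideal containing $I\mc F_z$. Put $d = \dim \C[W]^K$. As $\C[W]^K$ is normal, its completions are domains, so $I \mc F_z$ is prime of height $N-d$.

The Jacobian matrix of $\sigma$ has rank $d$ over the fraction field of $\mc F_w$. By the chain rule the matrix $(\partial p/\partial x_j)_{p \in \mf p, j}$ has rank at most $N-d$ modulo $\mf p$. That rank is the height of $\mf p$, by the Jacobian criterion for power series rings \cite[\S 30]{Mat}. Hence $\mf p = I\mc F_z$.

Now Lemma \ref{lem:div} shows that $\sigma^* : C^\infty(\R^N) \to C^\infty(W)^K$ has kernel $IC^\infty(\R^N) + I_Z^\infty$. Consequently the completion of $C^\infty(W)^K$ at $z \in Z$ is $\mc F_z/I\mc F_z$, which is also the completion of $\C[W]^K$ at $z$.
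\end{proof}

We return to the proper $G$-manifold $V$. It has invariant partitions of unity, and the localization $S_y$ of $S$ at $\mf m_y$ is the ring of germs of invariant functions along the orbit $y = Gv$. With a cutoff function $c$ for the action and a right Haar measure, the formula
\[
\mr{av}(f)(v) = \int_G c(gv) f(gv) \, dg
\]
defines a continuous $S$-linear projection $C^\infty(V) \to S$. It preserves each ideal $I_{Gv}^\infty$.

By the slice theorem \cite{Pal}, $Gv$ has a neighbourhood of the form $G \times_K W$, where $K = G_v$ is compact and $W = T_vV / T_v(Gv)$. Take $Z$ and $I$ as above, let $\mc E$ be the localization of $\mc E(Z)$ at $0$ and put $\mc F = \C[[x_1,\ldots,x_N]]$. Proposition \ref{prop:model} yields
\begin{equation}\label{eq:local}
S_y = \mc E/I\mc E, \qquad \hat S_y = \mc F \otimes_{\mc E} S_y = \mc F/I\mc F = \C[[W]]^K .
\end{equation}
The map $S \to \hat S_y$ is Taylor expansion on the slice. It is surjective, its kernel is $S \cap I_{Gv}^\infty$, and $S/\mf m_y^k = \hat S_y/\mf m_y^k \hat S_y$ for all $k$. In particular $\mf m_y^k$ is closed and of finite codimension.

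Multiplication by a monic polynomial with smooth coefficients need not have closed range on functions of a real variable. The main analytic point is that it does have closed range on functions of a complex variable. The commutator argument below is in the spirit of Putinar's estimates for hyponormal operators \cite{Put}. We write $D = C^\infty(\R^l)$.

\begin{lem}\label{lem:est}
Let $E$ be a Fr\'echet $D$-module and let $P \in D[z]$ be monic. Multiplication by $P$ on $C^\infty(\C,E)$ is injective and has closed range.
\end{lem}
\begin{proof}
It suffices to show that $Pg_\nu \to 0$ implies $g_\nu \to 0$. Fix a continuous seminorm $p$ on $E$. There are a continuous seminorm $q$, an integer $r$ and a closed ball $L \subset \R^l$ such that $p(ae) \leq \|a\|_{C^r(L)} \, q(e)$ for all $a \in D$ and $e \in E$.

Put $m = r+2$. The function $\bar w^m/w$, extended by $0$, is of class $C^r$ on $\C$. Choose smooth functions $\theta_k$ that converge to it in $C^r$ on compact sets. For $z$ in a compact set $Q \subset \C$, the elements $\theta_k(P(z)) \in D$ are bounded in $C^r(L)$, uniformly in $k$ and $z$. Moreover $\theta_k(P(z)) P(z) \to \overline{P(z)}{}^m$ in $C^r(L)$. Hence there is a constant $C_Q$ such that
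\[
p\big(\overline{P(z)}{}^m e\big) \leq C_Q \, q\big(P(z)e\big) \qquad (z \in Q,\ e \in E).
\]
The operator $\db = \partial/\partial \bar z$ commutes with $P$. Therefore
\begin{equation}\label{eq:conv1}
p\big(\bar P^m \db^j g_\nu\big) \to 0 \quad \text{locally uniformly, for every } j \geq 0 .
\end{equation}
Now $\bar P^m$ is a monic polynomial in $\bar z$ of degree $n = m \deg P$. Its $n$-fold commutator with $\db$ is $n!$, that is,
\[
n! \, u = \sum\nolimits_{j=0}^n (-1)^j \tbinom{n}{j} \db^{n-j} \big( \bar P^m \db^j u \big) \qquad (u \in C^\infty(\C,E)).
\]
We take $u = \db^s g_\nu$, convolve with $\varphi \in C_c^n(\C)$ and move $\db^{n-j}$ to $\varphi$. By \eqref{eq:conv1},
\begin{equation}\label{eq:conv2}
p\big(\varphi * \db^s g_\nu\big) \to 0 \quad \text{locally uniformly, for all } s \geq 0,\ \varphi \in C_c^n(\C).
\end{equation}
Let $\Delta$ be a differential operator on $\C = \R^2$ with constant coefficients, and let $s \geq n + 3 + \mr{ord}(\Delta)$. The fundamental solution $\bar z^{s-1}/(\pi (s-1)!\, z)$ of $\db^s$ is of class $C^{s-3}$. Cutting it off, we obtain $\kappa \in C_c^{s-3}(\C)$ with $\db^s \kappa = \delta_0 + \omega$ and $\omega \in C_c^\infty(\C)$. Then
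\[
\Delta g_\nu = (\Delta\kappa) * \db^s g_\nu - (\Delta\omega) * g_\nu .
\]
By \eqref{eq:conv2}, $p(\Delta g_\nu) \to 0$ locally uniformly. As $p$ and $\Delta$ were arbitrary, $g_\nu \to 0$.
\end{proof}

\begin{lem}\label{lem:reg}
Let $Z \subset \R^N$ be any closed set containing $0$, and let $\mc E$ be the localization of $\mc E(Z)$ at $0$.
\enuma{
\item Write $\R^N = \R^k \times \R^l$ and let $P_j \in D[x_j]$ be monic, for $j = 1,\ldots,k$. Then $P_1,\ldots,P_k$ is a regular sequence in $\mc E(Z)$.
\item Let $J \subset \mc E$ be a finitely generated proper ideal such that $J\mc F$ has height at least $k$. Then $J$ contains a regular sequence of length $k$.
}
\end{lem}
\begin{proof}
(a) Put $z_j = x_j + i\eta_j$ and $\mc C = C^\infty(\C^k \times \R^l)$. Let $J_j \subset \mc C$ be the ideal generated by $P_1(z_1),\ldots,P_j(z_j)$. By Lemma \ref{lem:est} we can define Fr\'echet $D$-modules
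\[
E_0 = D, \qquad E_j = C^\infty(\C,E_{j-1}) \big/ P_j \, C^\infty(\C,E_{j-1}).
\]
Applying $C^\infty(\C^{k-j}) \hot -$ gives exact sequences
\[
0 \to C^\infty(\C^{k-j+1},E_{j-1}) \xrightarrow{P_j} C^\infty(\C^{k-j+1},E_{j-1}) \to C^\infty(\C^{k-j},E_j) \to 0 .
\]
By induction $J_j$ is the kernel of the continuous surjection $\mc C \to C^\infty(\C^{k-j},E_j)$. So all $J_j$ are closed, and the $P_j(z_j)$ form a regular sequence in $\mc C$.

Let $\mc I \subset \mc C$ be the ideal of functions that are flat on $Z \subset \C^k \times \R^l$. Suppose that $P_j g \in J_{j-1} + u$ with $u \in \mc I$. By \eqref{eq:tou},
\[
u \in J_j \cap \mc I = J_j \mc I \subset J_{j-1} + P_j \mc I .
\]
Hence $P_j(g-u') \in J_{j-1}$ for some $u' \in \mc I$, and $g \in J_{j-1} + \mc I$. Thus the sequence stays regular in $\mc C/\mc I$.

By Borel's theorem, Taylor expansion in $\eta$ identifies $\mc C/\mc I$ with $\mc E(Z)[[\eta_1,\ldots,\eta_k]]$. The automorphism $\exp(-i\sum_j \eta_j \partial/\partial x_j)$ of this ring sends $P_j(x_j + i\eta_j)$ to $P_j(x_j)$. So the $P_j(x_j)$ form a regular sequence on the $\mc E(Z)$-module $\mc E(Z)[[\eta]]$, and hence on its direct summand $\mc E(Z)$.

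(b) Let $\mc G_N$ be the ring of smooth germs at $0 \in \R^N$. Lift a finite set of generators of $J$ to $\mc G_N$, and let $J'$ be the ideal they generate. A nonmaximal prime ideal of $\mc F$ does not contain all real linear forms, so $\mc F/J\mc F$ has a system of parameters consisting of such forms. After a real linear change of coordinates, $J\mc F + (x_{k+1},\ldots,x_N)$ has finite codimension in $\mc F$. By Nakayama's lemma the same holds for $J' + (x_{k+1},\ldots,x_N)$ in $\mc G_N$.

The preparation theorem \cite[Chapter V]{Mal} now says that $\mc G_N/J'$ is a finitely generated module over the smooth germs in $x_{k+1},\ldots,x_N$. By the Cayley--Hamilton theorem, $J'$ contains the germ of a monic $P_j \in D[x_j]$ for each $j \leq k$. Apply (a) and localize at $0$.
\end{proof}

Since $R$ and $\hat S_y$ may both be singular, we have to deal with resolutions of infinite length. They become finite when we pass to the ambient ring $\mc E$.

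\begin{lem}\label{lem:acyc}
Let $y \in V/G$ and let $L_*$ be a possibly infinite complex of finitely generated free $S_y$-modules. If $\hat S_y \otimes_{S_y} L_*$ is acyclic, then so is $L_*$.
\end{lem}
\begin{proof}
We use the notation of \eqref{eq:local}. First let $C_*$ be a complex of finitely generated free $\mc E$-modules such that $\mc F \otimes_{\mc E} C_*$ is acyclic. We claim that $C_*$ is acyclic.

The ring $\mc E$ is local. After splitting off contractible summands, degree by degree, we may assume that all differentials $d_i$ have entries in the maximal ideal. Then $\mc F \otimes_{\mc E} C_*$ is a minimal free resolution over the regular local ring $\mc F$, so $C_i = 0$ for $i > N$. Let $J_i \subset \mc E$ be generated by the minors of $d_i$ of size $\sum_{j \geq i} (-1)^{j-i} \operatorname{rk} C_j$. By the Buchsbaum--Eisenbud criterion, $J_i \mc F$ is the unit ideal or has height at least $i$. By Lemma \ref{lem:reg}.b, $J_i$ is the unit ideal or contains a regular sequence of length $i$. This property implies acyclicity over any commutative ring, by Northcott's version of the criterion \cite[Theorem 9.1.6]{BrHe}. The claim follows.

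Apply the claim to $\mc E \otimes_{\C[x]} P_*$, where $P_*$ is a resolution of $\C[x]/I$ by finitely generated free $\C[x]$-modules. As $\mc F$ is flat over $\C[x]$, we find that $S_y$ has a resolution by finitely generated free $\mc E$-modules, and that
\begin{equation}\label{eq:torind}
\Tor_i^{\mc E}(\mc F,S_y) = 0 \qquad (i > 0).
\end{equation}
There is a quasi-isomorphism $C_* \to L_*$ with all $C_i$ finitely generated and free over $\mc E$. To construct it, view the truncation $L_{\leq n}$ as the cone of $L_n[n-1] \to L_{\leq n-1}$, lift this map up to homotopy to free resolutions, and take the cone of the lift. Step $n$ adds terms only in degrees $\geq n$.

By \eqref{eq:torind} the map $\mc F \otimes_{\mc E} C_* \to \mc F \otimes_{\mc E} L_* = \hat S_y \otimes_{S_y} L_*$ is again a quasi-isomorphism. The claim shows that $C_*$ is acyclic, and hence so is $L_*$.
\end{proof}

\begin{thm}\label{thm:flat}
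If \textup{(F)} holds, then $S$ is flat over $R$. The converse holds in each of the following cases.
\enuma{
\item $V$ has a real analytic structure for which $\rho(R)$ consists of analytic functions.
\item $G$ is finite, $V$ is a smooth $G$-stable submanifold of an affine $G$-variety $\tilde V$, and $\rho$ is the restriction map on $\mc O(\tilde V)^G$.
}
\end{thm}
\begin{proof}
Assume (F). Let $F_*$ be a resolution of a finitely generated $R$-module by finitely generated free modules. For every $y$ the complex $\hat S_y \otimes_R F_*$ is acyclic. By Lemma \ref{lem:acyc} so is $S_y \otimes_R F_*$. A cycle of positive degree in $S \otimes_R F_*$ is therefore a boundary near each orbit. By an invariant partition of unity it is a boundary globally. Thus $\Tor_1^R(S,-)$ vanishes on finitely generated modules, and $S$ is flat.

Conversely, let $S$ be flat. Fix $y = Gv$ and put $\mf n = S \cap I^\infty_{Gv}$. Since $\hat S_y = S/\mf n$,
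\[
\Tor_1^R(\hat S_y,R/\mf m_x) \cong (\mf n \cap \mf m_x S)/\mf m_x \mf n .
\]
By the local criterion for flatness \cite[\S 22]{Mat} it suffices to show that this vanishes. Let $f \in \mf n \cap \mf m_x S$, and let $r_1,\ldots,r_m \in S$ be the images of generators of $\mf m_x$.

In case (a) the ideal $\mf m_x C^\infty(V)$ is closed. By \eqref{eq:tou}, $f = \sum_j r_j f_j$ with $f_j \in I^\infty_{Gv}$. Then $f = \sum_j r_j \, \mr{av}(f_j) \in \mf m_x \mf n$.

In case (b), $\mf m_x$ generates an ideal of finite codimension in the local ring of $\tilde V$ at $v$. Hence near $v$ the function $u = \sum_j |r_j|^2$ is bounded below by a power of the distance to $v$. Let $\chi \in S$ be $1$ near $Gv$ and have small support. Then $\bar r_j \chi f/u \in \mf n$, so $\chi f \in \mf m_x \mf n$. Also $(1-\chi) f \in \mf m_x \mf n$, because $1-\chi \in \mf n$.
\end{proof}

The converse does need some hypothesis. The map $\C[z] \to C^\infty(\R)$, $z \mapsto e^{-1/t^2}$, is flat because the target is torsion-free, but it violates (F) at $0$.

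Next we relate Conditions \ref{cond} to tangent spaces. Let $G$ be compact and let its complexification $G_\C$ act algebraically on an affine variety $\tilde V$. Let $V \subset \tilde V$ be a smooth $G$-stable submanifold and let $\rho$ be the restriction map on $R = \mc O(\tilde V)^G$.

\begin{lem}\label{lem:geom}
Let $v \in V$, $y = Gv$ and $K = G_v$. Suppose that $\tau : T_vV \otimes_\R \C \to T_v\tilde V$ is surjective. Then $\tilde V$ is nonsingular at $v$.
\enuma{
\item If $G$ is finite, $\hat\rho_y$ can be identified with $\tau^* : \C[[T_v\tilde V]]^K \to \C[[T_vV \otimes_\R \C]]^K$. In particular \textup{(iii)} implies \textup{(E)} and \textup{(iii')} implies \textup{(F)}.
\item If $\tau$ is bijective, $G_\C v$ is closed and $(G_\C)_v = K_\C$, then $\hat\rho_y$ is an isomorphism.
}
\end{lem}
\begin{proof}
Lift $T_v^* \tilde V$ $K$-equivariantly to the maximal ideal of $\hat{\mc O}_{\tilde V,v}$. As $\tau^*$ is injective, the image of this lift in the power series ring $\mc F_v$ of $V$ extends to a $K$-equivariant system of formal coordinates. In these coordinates the composite
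\[
\C[[T_v\tilde V]] \to \hat{\mc O}_{\tilde V,v} \to \mc F_v
\]
is the injection $\tau^*$. The first map is surjective, so it is an isomorphism. This gives nonsingularity, and (a) follows by taking $K$-invariants.

In case (b), Luna's slice theorem \cite{Lun} provides a nonsingular $K_\C$-stable subvariety $\Sigma \ni v$ such that $G_\C \times_{K_\C} \Sigma \to \tilde V$ is \'etale and restriction induces $\hat R_x \cong \hat{\mc O}_{\Sigma,v}^K$. Let $\mf q$ be a $K$-stable complement to $\mr{Lie}(K)$ in $\mr{Lie}(G)$. The map $\mf q_\C \times \Sigma \to \tilde V$, $(\xi,s) \mapsto \exp(\xi)s$, is $K$-equivariant and biholomorphic near $(0,v)$. Let $p$ be the resulting local projection of $\tilde V$ onto $\Sigma$. Then $r = r|_\Sigma \circ p$ for all $r \in R$.

Let $W \subset V$ be a smooth slice at $v$. Since $T_v \tilde V = (\mf q v \oplus W) \otimes_\R \C$, the complexified differential of $p|_W$ at $v$ is bijective. So $p^* : \hat{\mc O}_{\Sigma,v} \to \C[[W]]$ is a $K$-equivariant isomorphism. On $K$-invariants it gives $\hat\rho_y$.
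\end{proof}

The hypotheses of (b) hold when $V$ is the set of nonsingular real points of a real affine $G$-variety with complexification $\tilde V$, see \cite[\S 5]{Sch2}.

\section{Base change for Hochschild homology}

We write $R^{[n]} = R^{\otimes n}$ and $S^{[n]} = C^\infty(V^n)^{G^n}$. The projection $\mr{av}$ shows that $S^{[n]}$ is the $n$-th completed projective tensor power of $S$.

\begin{lem}\label{lem:prod}
If $\rho$ and $\rho' : R' \to S' = C^\infty(V')^{G'}$ satisfy \textup{(F)}, then so does $R \otimes R' \to C^\infty(V \times V')^{G \times G'}$. In particular \textup{(F)} implies that $S^{[n]}$ is flat over $R^{[n]}$ for all $n$.
\end{lem}
\begin{proof}
By \eqref{eq:local} the completion at $(y,y')$ is $\hat S_y \hot \hat S'_{y'}$. Let $F_*$ and $F'_*$ be resolutions of $R/\mf m_x$ and $R'/\mf m_{x'}$ by finitely generated free modules. The complexes $\hat S_y \otimes_R F_*$ and $\hat S'_{y'} \otimes_{R'} F'_*$ are acyclic. They consist of linearly compact vector spaces and continuous maps, so they split continuously. Hence their completed tensor product is acyclic. It computes $\Tor_*^{R \otimes R'}(\hat S_y \hot \hat S'_{y'},\C)$, so the local criterion for flatness gives (F). The last assertion follows from Theorem \ref{thm:flat}.
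\end{proof}

For a finitely generated $R$-module $L$ we give $L_S = S \otimes_R L$ the quotient topology coming from a presentation $R^a \to R^b \to L \to 0$.

\begin{lem}\label{lem:top}
Let $L$ be a finitely generated $R$-module.
\enuma{
\item $L_S$ is Hausdorff if $\rho(R)$ consists of real analytic functions. It is also Hausdorff if \textup{(F)} holds and $L$ embeds in a free module.
\item If $L_S$ is Hausdorff, it is a nuclear Fr\'echet space, and $E \hot L_S = (E \hot S) \otimes_R L$ for every Fr\'echet space $E$.
}
\end{lem}
\begin{proof}
(a) In the first case we argue as in \cite[\S 1]{KaSo}. By averaging, the image of $S^a \to S^b$ is the intersection of $S^b$ with the image of $C^\infty(V)^a$. The latter is closed by Malgrange's theorem. In the second case Theorem \ref{thm:flat} gives a continuous injection $L_S \to S^r$ for some $r$.

(b) The sequence $S^a \to S^b \to L_S \to 0$ is exact and consists of nuclear Fr\'echet spaces. It stays exact after applying $E \hot -$.
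\end{proof}

Let $A$ be an $R$-algebra and $M$ a central $A$-bimodule. We define $H_*(A_S,M_S)$ as the homology of the complex
\begin{equation}\label{eq:complex}
C_n(A_S,M_S) = S^{[n+1]} \underset{R^{[n+1]}}{\otimes} \big( M \otimes A^{\otimes n} \big), \qquad b = \sum\nolimits_{i=0}^n (-1)^i d_i .
\end{equation}
On $M \otimes A^{\otimes n}$ the map $d_i$ is the usual face map \cite[\S 1.1]{Lod}. On functions of $(v_0,\ldots,v_n)$ it is restriction to $v_i = v_{i+1}$, with indices modulo $n+1$. If $A$ and $M$ are finitely generated $R$-modules and $A_S$, $M_S$ are Hausdorff, then Lemma \ref{lem:top}.b gives
\[
C_n(A_S,M_S) = M_S \hot A_S^{\hot n}.
\]
So in that case we recover the Hochschild homology of Fr\'echet algebras used in \cite{KaSo}.

The algebra $S$ acts on \eqref{eq:complex} through the variable $v_0$. The chain map $c \mapsto 1 \otimes c$ therefore induces $S$-linear maps
\[
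\mu_n : S \otimes_R H_n(A,M) \to H_n(A_S,M_S).
\]
To study them we use the bar complex
\[
B_n = S^{[n+2]} \underset{R^{[n+2]}}{\otimes} A^{\otimes (n+2)}, \qquad b' = \sum\nolimits_{i=0}^n (-1)^i d_i .
\]
Here $d_i$ restricts functions of $(v_0,\ldots,v_{n+1})$ to $v_i = v_{i+1}$ and multiplies the corresponding two factors $A$. The algebra $A^e = A \otimes A^{op}$ acts on $B_*$ through the outer factors, and $S^{[2]}$ acts through the variables $(v_0,v_{n+1})$. For any $A$-bimodule $M$,
\begin{equation}\label{eq:bar}
B_n \otimes_{A^e} M = S^{[n+2]} \underset{R^{[n+2]}}{\otimes} \big( M \otimes A^{\otimes n} \big),
\end{equation}
where the two outer copies of $R$ act on $M$. This is the Hochschild complex of $A_S$ with coefficients in the two-sided extension $S^{[2]} \otimes_{R^{[2]}} M$.

\begin{prop}\label{prop:bar}
Assume \textup{(F)} and let $M$ be any $A$-bimodule, central or not. Let $S$ act through $v_0$, and let $R$ act on $M$ from the corresponding side. The natural map
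\[
S \otimes_R H_n(A,M) \to H_n(B_* \otimes_{A^e} M)
\]
is an isomorphism. Every $f \in S^{[2]}$ that vanishes on the diagonal acts as zero on the right hand side.
\end{prop}
\begin{proof}
The augmented complex $B_* \to A_S$ is contracted by the usual homotopy, which inserts $1$ in front. By \eqref{eq:bar} and Lemma \ref{lem:prod} the functor $B_n \otimes_{A^e} -$ is exact. Thus $B_*$ is a flat resolution of the $A^e$-module $A_S$.

As $S$ is flat over $R$, the complex $B'_n = S \otimes_R A^{\otimes(n+2)}$, with $R$ acting on the first factor, is another flat resolution of $A_S$. The natural map $B'_* \to B_*$ lifts the identity, so it remains a quasi-isomorphism after applying $\otimes_{A^e} M$. The homology of $B'_* \otimes_{A^e} M$ is $S \otimes_R H_*(A,M)$.

Finally, $f$ acts on $B_*$ as an $A^e$-linear chain map that lifts the zero map of $A_S$. Hence it induces zero on $\Tor_*^{A^e}(A_S,M) = H_*(B_* \otimes_{A^e} M)$.
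\end{proof}

Let $\mf d$ be the kernel of the multiplication map $R^{[2]} \to R$. Let $\mc K_n$ be the kernel of the surjection $S^{[n+2]} \to S^{[n+1]}$ given by restriction to $v_{n+1} = v_0$. The algebra $R$ need not separate the orbits in $V$, so we can only expect $\mf d$ to generate $\mc K_n$ near the diagonal.

\begin{lem}\label{lem:diag}
Assume \textup{(E)}. There exists $e \in S^{[2]}$, equal to $1$ on the diagonal, such that $e \, \mc K_n \subset \mf d \, S^{[n+2]}$ for all $n \geq 0$.
\end{lem}
\begin{proof}
For an invariant function $s$ we write $\delta(s) = s \otimes 1 - 1 \otimes s$. Fix $y \in V/G$, a neighbourhood $U = G \times_K W$ of this orbit and generators $\sigma_1,\ldots,\sigma_N$ of $\C[W]^K$ as before. Let $f \in \mc K_n$. By Schwarz's theorem and the exactness of $\hot$, there is an $F \in C^\infty(\R^N \times \R^N,S^{[n]})$ with
\[
f(v_0,\,\cdot\,,v_{n+1}) = F(\sigma(v_0),\sigma(v_{n+1})) \qquad (v_0,v_{n+1} \in U).
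\]
We have $F(\sigma(v_0),\sigma(v_0)) = 0$. Hadamard's lemma shows that, on $U \times V^n \times U$,
\begin{equation}\label{eq:had}
f = \sum\nolimits_i \delta(\sigma_i) f_i \quad \text{with smooth invariant } f_i .
\end{equation}
Let $\mc G$ be the localization of $S^{[2]}$ at $(y,y)$, with maximal ideal $\mf m$. Let $J \subset \mc G$ be generated by the $\delta(\sigma_i)$. By \eqref{eq:had} for $n=0$ we have $\delta(S_y) \subset J$, and then the Leibniz rule gives $\delta(\mf m_y^2 S_y) \subset \mf m J$. By (E) there are $r_i \in R$ with $\sigma_i - \rho(r_i) \in \mf m_y^2 S_y$. By Nakayama's lemma the $\delta(\rho(r_i))$ generate $J$. So on some neighbourhood $O_y \subset (U/G)^2$ of $(y,y)$, all $\delta(\sigma_i)$ lie in the ideal generated by $\mf d$.

Take a partition of unity on $(V/G)^2$ subordinate to the $O_y$ and the complement of the diagonal. Let $e$ be the sum of its members $\chi_\alpha$ that are assigned to the sets $O_y$. Fix generators $u_1,\ldots,u_m$ of $\mf d$. For $f \in \mc K_n$, \eqref{eq:had} yields $\chi_\alpha f = \sum_j u_j \chi_\alpha f_{\alpha j}$ with $\chi_\alpha f_{\alpha j} \in S^{[n+2]}$. The sums over $\alpha$ are locally finite, so $ef \in \mf d S^{[n+2]}$.
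\end{proof}

The last lemma is needed for the necessity of (E). We write $\C_y = S/\mf m_y$.

\begin{lem}\label{lem:fibre}
Let $S$ act on $S^{[n+1]}$ through $v_0$. Then $\C_y \otimes_S S^{[n+1]} = S^{[n]}$ and $\Tor_i^S(\C_y,S^{[n+1]}) = 0$ for $i > 0$.
\end{lem}
\begin{proof}
Both statements only depend on the localization at $\mf m_y$. We may therefore replace $S$ by $T = C^\infty(W)^K$, the module $S^{[n+1]}$ by $T \hot S^{[n]}$, and $y$ by $0$. As in \eqref{eq:had}, a function in $T \hot S^{[n]}$ that vanishes for $v_0 = 0$ has the form $\sum_i \sigma_i(v_0) f_i$. This proves the first statement.

Put $R_0 = \C[W]^K$. The case $n=0$ shows that $\C_y = \C \otimes_{R_0} T$. By Proposition \ref{prop:model}, Lemma \ref{lem:prod} with $R' = \C$ and Theorem \ref{thm:flat}, both $T$ and $T \hot S^{[n]}$ are flat over $R_0$. Hence for $i>0$
\[
\Tor_i^T(\C_y,T \hot S^{[n]}) = \Tor_i^{R_0}(\C,T \hot S^{[n]}) = 0. \qedhere
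\]
\end{proof}

\begin{thm}\label{thm:main}
The following are equivalent.
\enuma{
\item Condition \textup{(E)} holds.
\item For every $R$-algebra $A$ and every central $A$-bimodule $M$, all the maps $\mu_n : S \otimes_R H_n(A,M) \to H_n(A_S,M_S)$ are bijective.
\item For $A = M = R$, the map $\mu_1$ is bijective and $\mu_2$ is surjective.
}
Suppose that these hold, that $A$ and $M$ are finitely generated $R$-modules and that $A_S$, $M_S$ are Hausdorff. Then every $\mu_n$ is a homeomorphism.
\end{thm}
\begin{proof}
(a) $\Rightarrow$ (b). Put $X_* = B_* \otimes_{A^e} M$. Restriction to $v_{n+1} = v_0$ defines a surjective chain map $\pi : X_* \to C_*(A_S,M_S)$. The map $\mu_n$ is the composite of the isomorphism from Proposition \ref{prop:bar} with $H_n(\pi)$. So we must show that $\ker \pi$ has no homology.

By \eqref{eq:bar}, $\ker\pi$ equals $\mc K_n X_n$ in degree $n$. As $M$ is central, $\mf d$ annihilates $X_*$. Hence the element $e$ from Lemma \ref{lem:diag} annihilates $\ker\pi$. On the other hand $1-e$ vanishes on the diagonal, so $(1-e)X_* \subset \ker\pi$. Thus $1-e$ is a projection of the complex $X_*$ onto $\ker\pi$. By Proposition \ref{prop:bar} it acts as zero on $H_*(X_*)$. Therefore $H_*(\ker\pi) = 0$.

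(b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (a). For $A = M = R$ the map $\mu_n$ factors through the homology of the chain map
\[
\phi : S \otimes R^{[*]} \to S^{[*+1]} .
\]
The source of $\phi$ has homology $S$ in degree $0$ and $S \otimes_R \Omega^1_R = S \otimes_R HH_1(R)$ in degree $1$. So by (c) the cone of $\phi$ has no homology in degrees $\leq 2$. By Lemma \ref{lem:fibre} this remains true after applying $\C_y \otimes_S -$. Consequently the chain map $R^{[*]} \to S^{[*]}$, between the Hochschild complexes with coefficients in $\C_y$, is bijective on $H_1$ and surjective on $H_2$.

In these complexes $b$ vanishes in degree $1$, and
\[
b(s \otimes s') = s(y)s' - ss' + s'(y)s .
\]
As $\mf m_y^2$ is closed, $b(S^{[2]}) = \C + \mf m_y^2$. The map on $H_1$ is therefore $\mf m_x/\mf m_x^2 \to \mf m_y/\mf m_y^2$. It follows that $\hat\rho_y$ is surjective and that its kernel $J$ is contained in $\mf m_x^2 \hat R_x$.

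Suppose that $J \neq 0$. Choose $k$ with $J \subset \mf m_x^{k-1}\hat R_x$ and $J \not\subset \mf m_x^k \hat R_x$. The surjection
\[
Q' = R/\mf m_x^k \longrightarrow Q = S/\mf m_y^k
\]
has a kernel $L \neq 0$ with $L \subset \mf m_x^2 Q'$ and $\mf m_x L = 0$. Let $t : S \to Q'$ be the composite of $S \to Q$ with a linear section $Q \to Q'$. The formula
\[
c(s \otimes s') = t(s)t(s') - t(ss')
\]
defines a continuous linear map $c : S^{[2]} \to L$. By associativity and continuity it vanishes on boundaries. Let $\ell : R \to L$ be $t \circ \rho$ minus the quotient map $R \to Q'$. The pullback of $c$ to $R^{[2]}$ is $\ell \circ b$, so $c$ vanishes on the cycles that come from $R^{[2]}$.

By the surjectivity on $H_2$, $c$ vanishes on all cycles. Hence $c = \lambda \circ b$ for some linear map $\lambda : S \to L$. This says that $t - \lambda : S \to Q'$ is an algebra homomorphism lifting $S \to Q$. It is surjective because $L \subset \mf m_x^2 Q'$, and it annihilates $\mf m_y^k$. Thus $\dim Q' \leq \dim Q$, which contradicts $L \neq 0$. This proves (a).

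For the final assertion, note that $A$ has a resolution by finitely generated free modules over the Noetherian ring $A^e$. So $H_n(A,M)$ is generated over $R$ by the classes of finitely many cycles. These define a continuous map from some $S^r$ to the Fr\'echet space $Z_n$ of $n$-cycles in \eqref{eq:complex}, and this map induces $\mu_n$. Together with $b$ it gives a continuous surjection $S^r \oplus C_{n+1}(A_S,M_S) \to Z_n$. That map is open by the open mapping theorem, so $\mu_n$ is open.
\end{proof}

\section{Differential forms along complex tangent directions}

If (F) holds but (E) fails, the Hochschild homology of $A_S$ is still governed by that of $A$, together with that of $S$ itself. We give $HH_*(R)$ and $HH_*(S)$ the shuffle product.

\begin{prop}\label{prop:ss}
Assume \textup{(F)}. For every $R$-algebra $A$ and central $A$-bimodule $M$ there is a first quadrant spectral sequence of $S$-modules
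\[
E^2_{pq} = \Tor_p^{HH_*(R)} \big( HH_*(S), H_*(A,M) \big)_q \;\Longrightarrow\; H_{p+q}(A_S,M_S).
\]
\end{prop}
\begin{proof}
Let $X$ and $X'$ be simplicial modules over a simplicial ring $\mc R$, with each $X_n$ flat over $\mc R_n$. By \cite[Chapter II, \S 6, Theorem 6]{Qui} there is a natural spectral sequence
\[
\Tor_p^{\pi_* \mc R}(\pi_* X,\pi_* X')_q \Longrightarrow \pi_{p+q}(X \otimes_{\mc R} X').
\]
Take $\mc R_n = R^{[n+1]}$, $X_n = S^{[n+1]}$ and $X'_n = M \otimes A^{\otimes n}$. The flatness holds by Lemma \ref{lem:prod}, and $X \otimes_{\mc R} X'$ is \eqref{eq:complex}.
\end{proof}

Suppose that $G$ acts freely. Then $Y = V/G$ is a manifold, $S = C^\infty(Y)$, and $\rho$ corresponds to a smooth map $\iota$ from $Y$ to the complex points of $X = \operatorname{Spec} R$.

\begin{thm}\label{thm:forms}
Assume that $T_yY \otimes_\R \C \to T_{\iota(y)}X$ is surjective for all $y \in Y$. The kernels form a vector bundle $\mc N$ on $Y$. A choice of a complement to $\mc N$ in $TY \otimes_\R \C$ determines isomorphisms of $S$-modules
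\[
H_n(A_S,M_S) \cong \bigoplus\nolimits_{p+q=n} C^\infty(Y,\Lambda^p \mc N^*) \otimes_R H_q(A,M),
\]
natural in the $R$-algebra $A$ and the central $A$-bimodule $M$.
\end{thm}
\begin{proof}
As in the proof of Lemma \ref{lem:geom}, each $\hat R_x$ is a power series ring and $\hat S_y$ is a power series ring over it. So (F) holds, $\iota(Y)$ lies in the nonsingular locus of $X$, and $\mc N$ is a vector bundle.

By the Hochschild--Kostant--Rosenberg theorem \cite[Theorem 3.4.4]{Lod}, the kernel and cokernel of $\Omega^q_R \to HH_q(R)$ are supported on the singular locus. They are finitely generated, so they are annihilated by an ideal $\mf a$ without zeros on $\iota(Y)$. As $\mf a S = S$ and $S$ is flat,
\[
S \otimes_R HH_*(R) \cong S \otimes_R \Omega_R^* \cong C^\infty(Y,\Lambda^* \iota^* T^*X).
\]
By the theorem of Connes \cite{Con}, see \cite{Tel} for noncompact $Y$, the algebra $HH_*(S)$ is the algebra of smooth differential forms on $Y$. The chosen complement gives $T^*Y \otimes_\R \C = \mc N^* \oplus \iota^* T^* X$. Hence
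\[
HH_*(S) \cong C^\infty(Y,\Lambda^* \mc N^*) \otimes_R HH_*(R)
\]
as graded $HH_*(R)$-modules. The first factor is projective over $S$, so it is flat over $R$. Therefore $HH_*(S)$ is flat over $HH_*(R)$. The spectral sequence of Proposition \ref{prop:ss} is concentrated in its zeroth column, which is $C^\infty(Y,\Lambda^* \mc N^*) \otimes_R H_*(A,M)$.
\end{proof}

Under (iii') both $V \to V/G$ and $\tilde V \to \tilde V/G$ are local isomorphisms at the points of $V$, so we obtain Theorem \ref{thm:D}. For $G = 1$ and $V = \tilde V$ nonsingular, the sections of $\Lambda^p \mc N^*$ are the forms of type $(0,p)$.

\section{Special cases and counterexamples}\label{sec:ex}

Let $W$ be a real representation of a compact Lie group $K$. By Proposition \ref{prop:model}, Lemma \ref{lem:top} and Theorem \ref{thm:main} there are isomorphisms of Fr\'echet modules
\[
HH_n\big(C^\infty(W)^K\big) \cong C^\infty(W)^K \underset{\C[W]^K}{\otimes} HH_n\big(\C[W]^K\big).
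\]
A nonzero finitely generated graded $\C[W]^K$-module has a nonzero fibre at the origin, so it survives this base change. By \cite{AvVi}, a finitely generated commutative algebra whose Hochschild homology vanishes in all large degrees is smooth. Hence $HH_n(C^\infty(W)^K)$ vanishes for all large $n$ if and only if $\C[W]^K$ is a polynomial ring. We recall that Herbig and Pflaum have announced work on the Hochschild homology of these particular algebras, but we know of no published account.

Next let $G = 1$ and let $V \subset \C^2$ be the graph of a smooth function $h : \C \to \C$. The map $\hat\rho$ at $z_0$ is flat exactly when $z - z_0,\ h - h(z_0)$ is a regular sequence in $\C[[z-z_0,\bar z - \bar z_0]]$. So by Theorem \ref{thm:flat}, $C^\infty(V)$ is flat over $\mc O(\C^2)$ if and only if at every point some $\db^k h$ with $k \geq 1$ is nonzero. By Theorem \ref{thm:main}, Hochschild homology commutes with base change if and only if $\db h$ has no zeros. For instance $h = \bar z^2$ and $h = z\bar z$ both violate (iii') at the origin, yet the first gives a flat module and the second does not.

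Put $\psi(t) = e^{-1/t^2}$. The surface $V = \{(t_1 + i\psi(t_2), t_2)\} \subset \C^2$ satisfies (iii), so all our results apply to it. The function $\psi(t_2)^{1/2}$ lies in the closure of the ideal $z_1 C^\infty(V)$, but not in that ideal. Thus $A_S$ is not Hausdorff for $A = \C[z_1,z_2]/(z_1)$. This is the reason for working with the complex \eqref{eq:complex}.

Theorem \ref{thm:flat} does not extend to smooth functions on arbitrary closed sets. Take $R = \C[t_1,t_2,t_3]/(t_2t_3)$ and $S = C^\infty(\R^3)|_Y$, where
\[
Y = \{ t_2 = 0,\ t_3 \geq \psi(t_1) \} \cup \{ t_3 = 0,\ t_2 \geq |t_1| \}.
\]
Each piece is the closure of an open subset of its plane, and it meets the other plane only at the origin. Hence $R \to S$ is an isomorphism on the completions at all points of $Y$. Choose $\chi \in C_c^\infty((-1,1))$ with $\chi(0) = 1$. The smooth function $f = \psi(t_1)^{1/2}\chi(t_2/t_1)$ satisfies $t_2 f = 0$ in $S$. Flatness would force $f \in t_3 S$. But $f/t_3$ is unbounded near $0$ on the curve $(t_1,0,\psi(t_1))$.

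Finally we consider cohomology. In \cite[\S 2]{KaSo} it is shown, under a hypothesis on the underlying Fr\'echet spaces, that $A \to A_S$ is a homological epimorphism. That property implies that the continuous Hochschild cohomology $H^*(A_S,A_S)$ agrees with $H^*(A,A_S)$. The next example shows that the hypothesis cannot be omitted.

\begin{prop}
Let $R = \C[t_1,t_2,t_3]$, $S = C^\infty(\R^3)$, $q = t_1^2+t_2^2+t_3^2$, $f = t_3 q$ and $A = R/(f)$. The restriction map $H^2(A_S,A_S) \to H^2(A,A_S)$ is not surjective.
\end{prop}
\begin{proof}
The ideals $qS$, $fS$ and $f^2S$ are closed by Malgrange's theorem. We first show that $S/f^2S \to A_S = S/fS$ has no continuous linear section. Suppose that $s$ is one.

Functions that are flat at $0$ are divisible by $q$. So $S/qS \cong \C[[t]]/(q)$, and as a Fr\'echet space this is a product of lines. Send $a \in S/qS$ to the restrictions of $g = s(t_3 a)$ and $\partial g/\partial t_3$ to the closed unit disc in the plane $t_3 = 0$. This is a continuous linear map from a product of lines to a Banach space, so its kernel has finite codimension. For $a$ in the kernel we have $T_0 g \in (t_3^2)$. Then $t_3 a \in (t_3^2,f)$ and $a \in (t_3,q)$ in $\C[[t]]$. But $(t_3,q)$ has infinite codimension, a contradiction.

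Let $\xi \in H^2(A,A_S)$ be the image of the class of the square-zero extension
\[
0 \to A \xrightarrow{f} R/(f^2) \to A \to 0 .
\]
Suppose that $\xi$ comes from a continuous cocycle on $A_S$. That cocycle defines a square-zero extension of Fr\'echet algebras $0 \to A_S \xrightarrow{j} B \to A_S \to 0$ with a continuous linear section. By the choice of $\xi$, the map $R \to A_S$ lifts to a homomorphism $\alpha : R \to B$ with $\alpha(f) = j(1)$.

The restriction $H^n(S,A_S) \to H^n(R,A_S)$ is bijective for all $n$, since both sides are computed by the same Koszul complex \cite{Tay}. The case $n=2$ shows that $S \to A_S$ lifts to a continuous homomorphism $S \to B$. By the case $n=1$ we can correct it by a continuous derivation so that it extends $\alpha$. It then induces a continuous bijection $S/f^2S \to B$ over $A_S$, which is a homeomorphism by the open mapping theorem. So $S/f^2S \to A_S$ has a continuous linear section, which we have excluded.
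\end{proof}

\end{document}
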